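\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\tT}{\tilde T}

\begin{document}

\title{Sharp Anisotropy Thresholds for Discrete Vortex Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much anisotropy is needed to destabilize the super-symmetric vortex square of the two-dimensional discrete nonlinear Schr\"odinger equation at small coupling $\ve$. All vortices on the elementary cell, and their stability, are found uniformly in the ratio $1+\delta$ of the two couplings. A spectrally stable one exists if and only if $\delta$ does not exceed a threshold $8\ve^6[1+O(\ve)]$. Stability is lost through a pitchfork bifurcation, followed at a distance $\approx8\ve^{10}$ by a Hamiltonian Hopf bifurcation. The resulting quartet turns into two real pairs at $\delta\approx(11+5\sqrt5)\ve^2$. On a square of any size $M$, every vortex of charge $M$ has at least $M$ unstable eigenvalues once $\delta/\ve^2$ is large. We also find which charges admit stable vortices at a fixed anisotropy. All results are proved for the infinite lattice.
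\end{abstract}

\maketitle

\section{Introduction and the model}

Discrete vortices are localized lattice states whose phase winds around a closed contour. They arise in the discrete nonlinear Schr\"odinger (DNLS) equation \cite{MK} and have been observed in photonic lattices \cite{exp}. Their theory usually starts from the anti-continuum (AC) limit of uncoupled sites \cite{MA}. For square contours on the isotropic lattice, Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF} developed it by Lyapunov-Schmidt reduction. The most degenerate states are the ``super-symmetric'' ones, whose charge $S$ equals the size $M$ of the square. For $M=1$, and for its three-dimensional analogues, the reduction has to be carried to sixth order \cite{PKF,LPK}. Related degenerate problems in chains and ladders were treated by normal forms in Ref.~\cite{DSPP}.

Anisotropy was introduced into this problem by Kevrekidis, Frantzeskakis, Carretero-Gonz\'alez, Malomed and Bishop \cite{KFCMB}, and was later studied on hexagonal and honeycomb lattices \cite{HKB}. The main finding of Ref.~\cite{KFCMB} is that arbitrarily weak anisotropy strongly destabilizes super-symmetric vortices. It rests on the first-order reduction and on numerics for two examples, $M=1$ and $M=2$, at coupling ratio $1.05$. That reduction applies when the coupling tends to zero at fixed anisotropy. It does not locate the loss of stability, and it does not show how the unstable vortex is related to the stable isotropic one.

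Our aim is to settle both questions. For $M=1$ we obtain the complete bifurcation diagram, which has four critical curves. The unstable vortex of Ref.~\cite{KFCMB} turns out to lie on a symmetry-broken branch, while the direct continuation of the isotropic vortex ceases to exist at a very small anisotropy. We then prove the instability for every $M$ and every vortex of charge $M$, outside a parabolic neighborhood of the isotropic line.

The model is
\begin{equation}
i\dot u_{n,m}=-C\left[\alpha(u_{n+1,m}+u_{n-1,m})+u_{n,m+1}+u_{n,m-1}-2(1+\alpha)u_{n,m}\right]-|u_{n,m}|^2u_{n,m}.
\end{equation}
For states of frequency $\Lambda>0$, put $\Lambda'=\Lambda+2C(1+\alpha)$ and $\ve=C/\Lambda'$, and replace $u(t)$ by $\sqrt{\Lambda'}e^{i\Lambda t}u(\Lambda't)$. Then
\begin{equation}
i\dot u=(1-K-|u|^2)u=\frac{\partial E}{\partial\bar u},\qquad
E=N-\frac12\sum|u_{n,m}|^4-\langle u,Ku\rangle,
\label{dnls}
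\end{equation}
where $N=\sum|u_{n,m}|^2$ and
$(Ku)_{n,m}=\ve[\alpha(u_{n+1,m}+u_{n-1,m})+u_{n,m+1}+u_{n,m-1}]$.
Since the axes may be interchanged, we take
\[
\alpha=1+\delta,\qquad 0\le\delta\le\delta_{\max},
\]
with $\delta_{\max}>0$ arbitrary but fixed. Throughout, $\ve>0$ is small, and estimates are uniform in $\delta$ unless we say that $\alpha$ is fixed. We write $a\simeq b$ for $a=b[1+O(\ve)]$.

Let $\Gamma$ be the boundary of the square $0\le n,m\le M$, with its $4M$ sites numbered counterclockwise from the origin. The AC states $u^{(0)}$ equal $e^{i\theta_j}$ on $\Gamma$ and vanish elsewhere. A \emph{vortex of charge} $S\ge1$ is a stationary solution of Eq.~(\ref{dnls}), in a fixed small $\ell^2$ neighborhood of these states, whose phase differences $\phi_j=\theta_{j+1}-\theta_j\pmod{2\pi}$ satisfy
\begin{equation}
|\phi_j|<\pi,\qquad \sum_j\phi_j=2\pi S.
\label{charge}
\end{equation}
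Solutions differing by a constant phase are identified. \emph{Stable} means that the spectrum of the linearization in $\ell^2$, for perturbations proportional to $e^{\lambda t}$, is purely imaginary.

Section II reduces existence and stability to finite-dimensional problems. Sections III and IV solve them for $M=1$. Section V deals with arbitrary $M$, and Section VI concludes.

\section{Reduction to the phases}

We use the reduction of Ref.~\cite{PKF} in a variational form that keeps control of the remainders. Write $u=\sqrt{I_j}e^{i\theta_j}$ on $\Gamma$, let $v$ be the field off $\Gamma$, and set $\xi=(I-1,v)$, regarded as a real vector. Equation (\ref{dnls}) becomes
\[
\Omega(\dot\theta,\dot I,\dot v)\equiv(\dot I,-\dot\theta,2i\dot v)=\nabla E,
\]
with $\Omega$ constant and antisymmetric. At $\ve=0$ and $\xi=0$, the Hessian $E_{\xi\xi}$ is $-1$ on $I$ and $2$ on $v$. Hence $E_\xi=0$ has a unique small solution $\xi(\theta)=O(\ve)$, analytic in $(\theta,\delta,\ve)$. Stationary states are exactly the critical points of $W(\theta)=E(\theta,\xi(\theta))$.

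Let $w_j=\alpha$ on horizontal bonds and $w_j=1$ on vertical ones, and put $c_j=w_{j-1}\cos\phi_{j-1}+w_j\cos\phi_j$. To first order, $I_j-1=-\ve c_j$ and $v=Ku^{(0)}$, so
\begin{equation}
W=2M-2\ve\sum_jw_j\cos\phi_j+\frac{\ve^2}{2}\sum_jc_j^2-\sum_{\mathbb Z^2\setminus\Gamma}|Ku^{(0)}|^2+O(\ve^3).
\label{W}
\end{equation}
Remainders in such expansions are analytic and may be differentiated. By uniqueness, $\xi$ and $W$ inherit the symmetries of $E$ that preserve $\Gamma$. In particular $W(-\theta)=W(\theta)$, so every \emph{real configuration}, with all $\phi_j\in\pi\mathbb Z$, is an exact critical point.

The stability problem is $(E''-\lambda\Omega)Y=0$. At $\ve=0$ its spectrum consists of $\pm i$ and of $0$, the latter with algebraic multiplicity $8M$. For small $\ve$, the invariant subspace belonging to the spectrum near $\pm i$ is close to the $v$ subspace. The conserved form $E''$ is therefore uniformly positive on it, and this part of the spectrum stays imaginary.

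For $|\lambda|\le3/4$ the $\xi\xi$ block of $E''-\lambda\Omega$ is invertible. The remaining eigenvalues are thus the zeros, with multiplicity, of $\det T(\lambda)$, where
\begin{equation}
T(\lambda)=E_{\theta\theta}-(E_{\theta\xi}-\lambda\Omega_{\theta\xi})(E_{\xi\xi}-\lambda\Omega_{\xi\xi})^{-1}(E_{\xi\theta}-\lambda\Omega_{\xi\theta}).
\end{equation}
This matrix is defined at $(\theta,\xi(\theta))$ for every $\theta$. It is analytic, is real for real $\lambda$, and obeys $T(\lambda)^{\mathsf T}=T(-\lambda)$ and $T(0)=W''$. At $\ve=0$ it equals $-\lambda^2$. Since $T'(0)=E_{\theta I}-E_{I\theta}+O(\ve^2)$, we have for $|\lambda|\le1/2$
\begin{equation}
T=W''+\lambda G-\lambda^2+O(\ve^2|\lambda|+\ve|\lambda|^2),\qquad
G_{j+1,j}=-G_{j,j+1}=2\ve w_j\sin\phi_j,
\label{T}
\end{equation}
the other entries of $G$ being zero.

We also need an exact identity for $\mathbf 1=(1,\dots,1)$. Phase invariance gives $T(0)\mathbf 1=0$, and at a critical point
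\begin{equation}
T'(0)\mathbf 1=-\ve\,\partial_\ve\nabla W .
\label{gauge}
\end{equation}
To see this, note that the phase mode $Y_0=(\mathbf 1,0,iv)$ satisfies $E''Y_0=0$ and $\Omega Y_0=-\nabla N$. Add $-\lambda E_{\xi\xi}^{-1}N_\xi$ to its $\xi$ component. The $\xi$ equations then hold to first order in $\lambda$, and the $\theta$ equations give
$T'(0)\mathbf 1=-E_{\theta\xi}E_{\xi\xi}^{-1}N_\xi=\nabla_\theta[N(\theta,\xi(\theta))]$.
Next, $E_\xi=0$ makes $E$ stationary under $u\to tu$, whence $N=2W+\langle u,Ku\rangle=2W-\ve\,\partial_\ve W$. As $\nabla W=0$, Eq.~(\ref{gauge}) follows.

\section{Fundamental vortex squares: existence}

For $S=M=1$, bonds $1$ and $3$ are horizontal. We write
\begin{equation}
\phi_{1,3}=\frac\pi2+z\pm x,\qquad \phi_{2,4}=\frac\pi2-z\pm y .
\end{equation}
Condition (\ref{charge}) then reads
\begin{equation}
|x|+z<\pi/2,\qquad |y|-z<\pi/2 .
\label{domain}
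\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{For small $\ve$ there are numbers $\delta_1\simeq8\ve^6$ and $\delta_3\simeq8\ve^5$ such that the vortices with $S=M=1$ are exactly the following.}

\emph{(a) For $0\le\delta<\delta_3$ there is one symmetric vortex, with $x=y=0$ and $\sin z\simeq\delta/(8\ve^5)$. At $\delta_3$ it merges with the real state $\phi=(\pi,0,\pi,0)$.}

\emph{(b) For $\delta>\delta_1$ there is one mirror pair of asymmetric vortices, with $x\ne0$, $y=0$, $z\simeq\ve$ and $\alpha\cos x=1+O(\ve)$. It branches off the symmetric vortex at $\delta_1$.}
\medskip

The two reflections of the cell, each combined with complex conjugation, show that $W$ is even in $x$ and in $y$. The last sum in Eq.~(\ref{W}) is constant for $M=1$. With $Z=\alpha\cos x-\cos y$, we get
\begin{equation}
W=\mathrm{const}+4\ve Z\sin z+2\ve^2\left[Z^2\sin^2z+\cos^2z\,(\alpha^2\sin^2x+\sin^2y)\right]+O(\ve^3).
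\label{Wcell}
\end{equation}
Evenness and periodicity give exact factorizations with analytic $P_1$ and $P_2$:
\begin{align}
W_x&=-4\ve\alpha P_1\sin x, & P_1&=\sin z+\ve Z\sin^2z-\ve\alpha\cos^2z\cos x+O(\ve^2),\label{P1}\\
W_y&=4\ve P_2\sin y, & P_2&=\sin z+\ve Z\sin^2z+\ve\cos^2z\cos y+O(\ve^2).\label{P2}
\end{align}

On the line $x=y=0$ much higher accuracy is needed. Conjugation maps $z$ to $\pi-z$ there, so $W(0,0,z)=U(s)$ is analytic in $s=\sin z\in[-1,1]$. We claim that
\begin{equation}
U'(s)=4\ve\delta\,[1+O(\ve)]-32\ve^6s\,[1+O(\ve)],
\label{U}
\end{equation}
with analytic brackets. The occurrence of the sixth order at $\delta=0$ is known \cite{PKF,LPK}. The following summation by parts gives this term from second-order data only.

After a phase rotation, the field $(\theta,\xi(\theta))$ on this line is $u=f+ig$ with $f$ and $g$ real. About the center of the cell, $f$ is odd horizontally and even vertically, and $g$ has the opposite parities. At the corner $o=(1,1)$ of the quadrant $\mathcal Q=\{n,m\ge1\}$ we have $u_o=\rho e^{i\gamma}$, where $\rho\simeq1$ and $\gamma=\pi/4-z/2$. For $|z|<\pi/2$, put
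\[
V=|u|^2,\qquad H=K+V-1,\qquad \hat f=f/f_o,\qquad \hat g=g/g_o .
\]
Off $\Gamma$ we have $H\hat f=H\hat g=0$. At $o$ we have $-2\,\mathrm{Im}(\bar uHu)_o=\partial W/\partial\theta_3=-W_z/2$. Since $f_og_o=\frac12\rho^2\cos z$, this means
\[
U'(s)=2\rho^2\left[(H\hat g)_o-(H\hat f)_o\right].
\]
Let $\delta=0$, and denote the interchange of $n$ and $m$ by a superscript $t$. It commutes with $K$, and $\hat g^t$ has the parities of $\hat f$. Sum $\hat g^tH\hat f-\hat f(H\hat g)^t$ over $\mathcal Q$. The terms with $K$ cancel, leaving
\begin{equation}
U'(s)=-2\rho^2\sum_{\mathcal Q}(V-V^t)\hat f\hat g^t .
\label{green}
\end{equation}
Iterating the linear equations off $\Gamma$, with data $\pm1$ on $\Gamma$, gives uniformly in $z$
\[
\hat f_{2,1},\ \hat g_{1,2}=\ve+\ve^2+O(\ve^3),\qquad
\hat f_{1,2},\ \hat g_{2,1}=\ve-\ve^2+O(\ve^3).
\]
On the more distant sites both functions have $\ell^2$ norm $O(\ve^2)$, so these sites contribute $O(\ve^8)$ to Eq.~(\ref{green}). The corner contributes nothing. From $V=\rho^2(\hat f^2\cos^2\gamma+\hat g^2\sin^2\gamma)$ and $\cos2\gamma=s$ we find $V_{2,1}-V_{1,2}=4s\ve^3+O(\ve^4)$. The sum is therefore
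\[
(V_{2,1}-V_{1,2})(\hat f_{2,1}\hat g_{1,2}-\hat f_{1,2}\hat g_{2,1})+O(\ve^8)=16s\ve^6+O(\ve^7).
\]
At $\delta=0$, interchanging the axes shows that $U'$ is odd, so the remainder is divisible by $s$. This gives the second term of Eq.~(\ref{U}). The first term is $U'-U'|_{\delta=0}$, evaluated from Eq.~(\ref{Wcell}).

We can now list all critical points in the domain (\ref{domain}). If $P_1=0$ or $P_2=0$ there, then $z=O(\ve)$, and hence $|x|,|y|<2$.

\emph{Case $x=y=0$.} By Eq.~(\ref{U}), $U'=0$ is equivalent to $\delta=8\ve^5s[1+O(\ve)]$, whose right side increases with $s$. There is a root in $(-1,1)$ exactly when $\delta<\delta_3\simeq8\ve^5$. It is unique and nonnegative, and $U'>0$ exactly to its left. This is branch (a).

\emph{Case $x\ne0$, $y=0$.} The equation $P_1=0$ gives $z=\zeta(x^2)=\ve\alpha\cos x+O(\ve^2)$. It remains to solve
\[
\Phi(x^2,\delta)\equiv W_z(x,0,\zeta)/(4\ve)=\alpha\cos x-1+O(\ve)=0 .
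\]
The function $\Phi$ is analytic in $x^2$, has a negative $x^2$ derivative for $|x|\le2$, and is negative at $|x|=2$. So there is a root $x^2>0$, necessarily unique, exactly when $\Phi(0,\delta)>0$. Now $\Phi(0,\delta)=\cos\zeta\,U'(\sin\zeta)/(4\ve)$ increases with $\delta$, and by Eq.~(\ref{U}) it vanishes at some $\delta_1\simeq8\ve^6$. The root has $\alpha\cos x=1+O(\ve)$, so it satisfies (\ref{domain}). This is branch (b). It is parametrized analytically by $\beta=\tan^2x$, which increases with $\delta$, and
\begin{equation}
\delta-\delta_1=\tfrac12\beta\,[1+O(\ve+\beta)].
\label{beta}
\end{equation}
The sign of $\Phi(0,\delta)$ also tells on which side of $\zeta(0)$ the symmetric vortex lies. Hence, on branch (a),
\begin{equation}
\mathrm{sign}\,P_1=\mathrm{sign}(\delta-\delta_1),\qquad P_2>0 ,
\label{signs}
\end{equation}
the second relation following from $z\ge0$.

\emph{Case $x=0$, $y\ne0$.} Here $P_2=0$ gives $z=-\ve\cos y+O(\ve^2)$. On this curve $W_z/(4\ve)=\alpha-\cos y+O(\ve)$ increases with $y^2$. It is positive at $y=0$ by Eq.~(\ref{U}), because $z<0$ there. There is no solution.

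\emph{Case $xy\ne0$.} At $\ve=0$ the system $P_1=(P_2-P_1)/\ve=W_z/\ve=0$ reduces to $z=0$ and $\alpha\cos x\pm\cos y=0$. Its roots $(\pm\pi/2,\pm\pi/2,0)$ are nondegenerate and so continue uniquely. Being real configurations, they remain exact roots for all $\ve$. They violate (\ref{domain}), which completes the proof of Result 1.

\section{Fundamental vortex squares: stability}

\noindent\textbf{Result 2.} \emph{For small $\ve$, the symmetric vortex is stable for $\delta\le\delta_1$. For $\delta_1<\delta<\delta_3$ its spectrum off the imaginary axis is one real pair. There are also numbers $\delta_2$ and $\delta_4$, with}
\begin{equation}
\delta_2-\delta_1\simeq8\ve^{10},\qquad \delta_4\simeq(11+5\sqrt5)\,\ve^2,
\label{d24}
\end{equation}
\emph{such that the asymmetric vortices are stable for $\delta_1<\delta\le\delta_2$. Their spectrum off the imaginary axis is one complex quartet for $\delta_2<\delta<\delta_4$, and two real pairs for $\delta\ge\delta_4$. In particular, a stable vortex with $S=M=1$ exists if and only if $\delta\le\delta_2\simeq8\ve^6$.}
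\medskip

The coordinates $x,y,z$ and the overall phase correspond to the orthonormal vectors
\[
e_x=\tfrac12(-1,1,1,-1),\quad e_y=\tfrac12(-1,-1,1,1),\quad e_z=\tfrac12(-1,1,-1,1),\quad e_0=\tfrac12\mathbf 1 .
\]
In this basis $T_{00}\simeq-\lambda^2$ and $T_{k0}=\lambda t_k(\lambda)$ with $t_k=O(\ve)$. Eliminating $e_0$ removes the double zero eigenvalue due to phase invariance and leaves
\begin{equation}
\tT_{kl}=T_{kl}-t_k(\lambda)t_l(-\lambda)[1+O(\ve)],\qquad k,l\in\{x,y,z\}.
\end{equation}
With $\nu=\lambda^2$, the real analytic function $D(\nu)=-\det\tT=\nu^3+O(\ve)$ has three zeros in $|\nu|<1/4$. Stability means that all three are real and nonpositive.

Two symmetries restrict the entries at $y=0$. The reflection $y\to-y$ reverses $\Omega$, $e_0$ and $e_y$. Hence $\tT_{xy}=-\tT_{yx}$ and $\tT_{zy}=-\tT_{yz}$ are odd in $\lambda$, and the other entries are even. The product of the two reflections preserves $\Omega$ and reverses $x$, $e_x$ and $e_y$. Hence all entries linking $\{e_x,e_y\}$ to $\{e_0,e_z\}$ are odd in $x$, and so are $O(\ve x)$.

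\emph{The symmetric vortex.} Here $\tT$ splits into a $z$ block and an $(x,y)$ block. Since $\delta=O(\ve^5)$, Eqs.~(\ref{U}) and (\ref{gauge}) give $W_{zz}\simeq-32\ve^6\cos^2z$ and $t_z(0)=O(\ve^6\cos z)$. The single zero of $\tT_{zz}$ is therefore $\nu\simeq-32\ve^6\cos^2z<0$.

The product of the other two zeros has the sign of $W_{xx}W_{yy}=-16\alpha\ve^2P_1P_2$. By Eq.~(\ref{signs}), this is the sign of $\delta_1-\delta$. It thus suffices to show that one of them is real and negative. Equation (\ref{T}) cannot decide this, because at $\delta=0$ it gives the double eigenvalue $\lambda\approx2i\ve$ of Ref.~\cite{PKF}, which might split off the axis. We use instead a counting argument for Hermitian pencils, in the spirit of Ref.~\cite{KM}.

Let $h_+$ and $h_-$ be the small eigenvalues of $H$ whose eigenfunctions $\psi_+$ and $\psi_-$ are, respectively, even in both directions and odd in both directions. We first show that
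\begin{equation}
h_++h_-\simeq56\,\ve^6>0 .
\label{h}
\end{equation}
Keep $V$ fixed, and let $K_{\mathcal Q}$ be the restriction of $K$ to $\mathcal Q$. Let $\mathcal E(\sigma,\tau)$ be the eigenvalue near $1$ of
\[
K_{\mathcal Q}+V+\sigma\,1_{\{n=1\}}+\tau\,1_{\{m=1\}} .
\]
The four parity classes of $K+V$ correspond to $\sigma=\pm\alpha\ve$ and $\tau=\pm\ve$. Since $Hf=Hg=0$, we have $\mathcal E=1$ in the two mixed classes. Therefore $h_\pm\simeq\pm2\ve$ and
\[
h_++h_-=\int_{-\alpha\ve}^{\alpha\ve}\int_{-\ve}^{\ve}\mathcal E_{\sigma\tau}\,d\tau\,d\sigma .
\]
The Rayleigh-Schr\"odinger series of $\mathcal E$ in $K_{\mathcal Q}$ converges uniformly for complex $|\sigma|,|\tau|\le1/10$. Put
\[
\eta_1=V_o-V_{2,1}+\sigma,\qquad \eta_2=V_o-V_{1,2}+\tau,\qquad \eta_3=V_o-V_{2,2}+\sigma+\tau .
\]
Through fourth order, the only terms depending on both $\sigma$ and $\tau$ are
\[
\alpha^2\ve^4\left[\frac1{\eta_3}\Big(\frac1{\eta_1}+\frac1{\eta_2}\Big)^2-\frac{\eta_1+\eta_2}{\eta_1^2\eta_2^2}\right]
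=\frac{\ve^4(2+\sigma+\tau)}{(1+\sigma)^2(1+\tau)^2(1+\sigma+\tau)}+O(\ve^5).
\]
The mixed derivative of the last fraction at the origin is $14\ve^4$. Cauchy's estimate gives $\mathcal E_{\sigma\tau}\simeq14\ve^4$ on the domain of integration, proving Eq.~(\ref{h}).

Now perturb $u$ by $pe^{i\omega t}$ and $\bar u$ by $qe^{i\omega t}$. For real $\omega$, the linearized equations say that $(p,q)$ is in the kernel of the bounded self-adjoint operator $B_\omega$ with quadratic form
\[
\langle p,(H-\omega)p\rangle+\langle q,(H+\omega)q\rangle+\|\bar up+uq\|^2 .
\]
Restrict it to functions even under rotation by $\pi$ about the center. As $u$ is odd, this is the class described by the $(x,y)$ block. At $\ve=0$, the spectrum of $B_\omega$ consists of $-1\pm\omega$ and of the double eigenvalues $1\pm\sqrt{1+\omega^2}$. For small $\ve$, therefore, $B_{1/4}$ has exactly two positive eigenvalues and no kernel, and the essential spectrum is negative for $0\le\omega\le1/4$.

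At $\omega_0=(h_+-h_-)/2$, however,
\[
h_+-\omega_0=h_-+\omega_0=\tfrac12(h_++h_-)>0,\qquad h_++\omega_0>0 .
\]
So the form is positive definite on the three-dimensional span of $(\psi_+,0)$, $(0,\psi_-)$ and $(0,\psi_+)$. An eigenvalue of $B_\omega$ must then vanish at some $\omega\in(\omega_0,1/4)$. This gives the required zero $\nu=-\omega^2<0$.

\emph{The asymmetric vortices.} On this branch $P_1=0$, $z\simeq\ve$, $\alpha^2\sin^2x\simeq\beta$ and $\delta=O(\ve^6+\beta)$. Equations (\ref{P1}) and (\ref{P2}) give
\[
W_{xx}=O(\ve^2\beta),\qquad W_{xz}\simeq-4\ve\alpha\sin x,\qquad W_{yy}=4\ve(P_2-P_1)\simeq8\ve^2 .
\]
By Eq.~(\ref{Wcell}) and evenness, $W_{zz}$ differs by $O(\ve^2\beta)$ from its value $\cos^2z\,U''-sU'$ at $x=0$, which is given by Eq.~(\ref{U}). In the same way, Eq.~(\ref{gauge}) gives $t_x(0)=O(\ve^2x)$, $t_y(0)=0$ and $t_z(0)=O(\ve^7+\ve\beta)$. Finally, $G_{xy}=-\ve\sum w_j\sin\phi_j\simeq-4\ve$. Combining these with the parities above, we have for $x>0$
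\begin{align*}
\tT_{xx}&=O(\ve^2\beta)-\nu[1+O(\ve)], &
\tT_{xy}&=-4\ve\lambda\,[1+O(\ve+|\nu|)],\\
\tT_{yy}&=8\ve^2+O(\ve^3)-\nu[1+O(\ve)], &
\tT_{xz}&=-4\ve\sqrt\beta\,[1+O(\ve+|\nu|)],\\
\tT_{zz}&=-32\ve^6+O(\ve^7+\ve^2\beta)-\nu[1+O(\ve)], &
\tT_{zy}&=O(\ve\sqrt\beta\,|\lambda|).
\end{align*}
Substitution into
\[
D=-\tT_{xx}\tT_{yy}\tT_{zz}-\tT_{xy}^2\tT_{zz}+\tT_{xz}^2\tT_{yy}-\tT_{zy}^2\tT_{xx}+2\tT_{xy}\tT_{zy}\tT_{xz}
\]
yields $D=d_0+d_1\nu+d_2\nu^2+\nu^3[1+O(\ve)]$, where
\begin{equation}
d_0\simeq128\ve^4\beta,\qquad
d_1=256\ve^8-16\ve^2\beta+O(\ve^9+\ve^3\beta),\qquad
d_2=8\ve^2+O(\ve^3+\ve^2\beta).
\label{coef}
\end{equation}

Since $d_0>0$, there is always a negative zero. To locate the other two for all $\beta$, take any sequence with $\ve\to0$. After passing to a subsequence, one of four cases occurs. In each we rescale $\nu$ and apply Rouch\'e's theorem. Simple real zeros stay real because $D$ is real.

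(i) If $b=\beta/\ve^{10}$ is bounded, then
\[
D(\ve^6\mu)/(8\ve^{14})=\mu^2+32\mu+16b+O(\ve).
\]
The two zeros are negative for $b<16$ and nonreal for $b>16$. When $b\to0$, the sign of the zero near the origin follows from $d_0>0$.

(ii) If $\ve^{10}\ll\beta\ll\ve^2$, then $D(\ve\sqrt\beta\mu)/(8\ve^4\beta)\to\mu^2+16$. The two zeros are nonreal.

(iii) If $\kappa=\beta/(4\ve^2)$ has a finite positive limit, then
\[
D(8\ve^2\mu)/(512\ve^6)=\mu^3+\mu^2-\kappa\mu+\kappa+O(\ve).
\]
This cubic has exactly one negative zero, and its discriminant is $4\kappa(\kappa^2-11\kappa-1)$. The other two zeros are nonreal for $\kappa<\kappa_*=(11+5\sqrt5)/2$ and positive for $\kappa>\kappa_*$.

(iv) If $\beta\gg\ve^2$, then
\[
D(\ve\sqrt\beta\mu)/(\ve^3\beta^{3/2})\to\mu^3-16\mu,\qquad D(\ve^2\mu)/(16\ve^4\beta)\to8-\mu .
\]
There are two positive zeros, $\nu\sim4\ve\sqrt\beta$ and $\nu\sim8\ve^2$.

In cases (i) and (iii) the rescaled function is analytic in all its arguments up to $\ve=0$. The discriminant of the colliding pair has a simple zero at $b=16$ and at $\kappa=\kappa_*$, respectively. By the implicit function theorem each transition occurs on a single curve, $\beta\simeq16\ve^{10}$ or $\beta\simeq4\kappa_*\ve^2$, on which the pair is real and double. Equation (\ref{beta}) converts these values into Eq.~(\ref{d24}), and Result 2 is proved.

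\medskip
These formulas account for the data reported in Ref.~\cite{KFCMB} at $\alpha=1.05$ and $\Lambda=1$. The phases given there correspond to branch (b), with $x=\arccos(1/\alpha)\approx0.310$. Case (iv) gives $\lambda^2\sim4\ve\sqrt{\alpha^2-1}\approx2\ve\times0.6403$, as found there. It also gives a second pair $\lambda\sim\pm2\sqrt2\,\ve$, observed there as approximately $\pm3C$. The leading term of $\delta_4$ places the collision of the two pairs at $\ve\approx0.0475$, that is, at $C\approx0.059$. The numerical value in Ref.~\cite{KFCMB} is $0.057$.

\section{Higher-order vortices}

We now let $M$ be arbitrary. Constants, and the required smallness of $\ve$, may depend on $M$.

\medskip\noindent\textbf{Result 3.} \emph{(a) There are $R,c>0$ such that, for small $\ve$ and $\delta\ge R\ve^2$, every vortex with $S=M$ has at least $M$ eigenvalues, counted with multiplicity, with $\mathrm{Re}\,\lambda\ge c\,\ve^{1/2}\delta^{1/4}$. Such vortices exist throughout this range.}

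\emph{(b) Fix $\alpha>1$ and a charge $S\ge1$ different from}
\[
S_*=M\left[1+\pi^{-1}\arccos(1/\alpha)\right].
\]
\emph{For small $\ve$, a stable vortex of charge $S$ exists if and only if $S_*<S<2M$.}
\medskip

The proof counts the signs of $\cos\phi_j$ at constant loop current. This device is familiar from the isotropic lattice \cite{PKF} and from rings of phase oscillators \cite{DCJ}. Here it has to be made uniform as $\delta\to0$.

Put $\chi_j=\phi_j-\pi/2$ and $r=\max|\chi_j|$. For $S=M$ we have $\sum\chi_j=0$. The second-order part of Eq.~(\ref{W}) is even in $\chi$. Indeed, $c_j$ is odd, and two sites of $\Gamma$ with a common neighbor are an even number of bonds apart along $\Gamma$. At a critical point, therefore,
\begin{equation}
w_j\cos\chi_j-w_l\cos\chi_l=O(\ve r+\ve^2)\qquad\text{for all }j,l .
\label{current}
\end{equation}
Taking one bond of each orientation gives $\delta=O(r^2+\ve^2)$.

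Suppose that the bound in (a) fails. Then there is a sequence of vortices with $\ve\to0$ and $\delta/\ve^2\to\infty$ whose $M$th largest growth rate is $o(\ve^{1/2}\delta^{1/4})$. Along it, $\ve/r\to0$ and $\sqrt\delta=O(r)$. Pass to a subsequence on which $\alpha$, $r$ and $\chi_j/r$ converge, and let $k_j=\lim2w_j\cos\phi_j/r$. By Eq.~(\ref{T}),
\begin{equation}
\frac{T(\sqrt{\ve r}\,\mu)}{\ve r}\to L-\mu^2,\qquad
\langle\vartheta,L\vartheta\rangle=\sum_jk_j(\vartheta_{j+1}-\vartheta_j)^2 .
\label{L}
\end{equation}
Each positive eigenvalue of $L$ thus yields a growth rate of order $\sqrt{\ve r}$, and $M$ of them give a contradiction. It suffices to find $M$ bonds with $k_j>0$ and one more with $k_j\ge0$. The form is then positive definite on the $M$-dimensional space of differences that are supported on these bonds and sum to zero.

Let $n_h$ and $n_v$ count the horizontal and vertical bonds with $k_j>0$. In the limit, all $w_j\sin\phi_j$ equal one constant $J$, and $J\ge0$ because $S>0$.

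If $J>0$, put $X_j=\lim\chi_j/r$, so that $k_j$ has the sign of $-X_j$. Equation (\ref{current}) shows that $|X_j|=1$ on all horizontal bonds and that $|X_j|$ is the same on all vertical ones. (When $r\to0$, divide it by $r^2$ and use $\delta\ge0$.) If $n_h>M$, we are done. If $n_h=M$, the vertical $X_j$ sum to zero, so one of them is nonpositive. If $n_h<M$, their sum is negative, so $n_v>M$. In each case the required bonds exist.

If $J=0$, the limit is a real configuration, with $k_j=\pm2w_j/r$. If $\sum1/k_j\ne0$, then $L$ is nondegenerate modulo $\mathbf 1$. The only critical point nearby is then the real configuration itself, which is not a vortex. Hence $\sum1/k_j=0$, that is, $(n_h-M)/\alpha+(n_v-M)=0$. This forces $n_h+n_v\ge M+1$, and the bound is proved.

Existence for $M=1$ is contained in Result 1. For $M\ge2$, let $B\in(0,\pi/2M)$ solve $\alpha\cos MB=\cos B$, so that $B$ is of exact order $\sqrt\delta$. Take $\chi^*_j=B$ on the vertical bonds, $-MB$ on $M+1$ horizontal bonds, and $MB$ on the other $M-1$. This is a critical point of the first-order part of $W$. Its weights $\tilde k_j=2w_j\cos\phi_j/\sqrt\delta$ are bounded and bounded away from zero. So is
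\[
\sum_j\frac1{\tilde k_j}=\sqrt\delta\left(\frac1{\alpha\sin MB}-\frac M{\sin B}\right).
\]
In the variable $(\chi-\chi^*)/\sqrt\delta$, the first-order part of $\nabla W/(\ve\delta)$ therefore has a uniformly invertible derivative at the origin, modulo the phase shift, and bounded second derivatives. The rest is $O(\ve/\sqrt\delta+\ve^2/\delta)$ in $C^1$ on bounded sets. For large $R$, the implicit function theorem gives a vortex. For $M=2$ and $\alpha=1.05$ we have $B\approx0.178$, which is the example of Ref.~\cite{KFCMB}.

For (b), take stable vortices with $\ve\to0$ at fixed $\alpha>1$. Now $r$ stays away from zero, Eq.~(\ref{L}) still holds, and $L$ can have no positive eigenvalue. As above, this excludes $J=0$. So in the limit $\chi_j=\pm A$ on horizontal bonds and $\pm B$ on vertical ones, with $\alpha\cos A=\cos B$ and $0\le B<A<\pi/2$.

Suppose that some $\chi_j<0$, and take another bond $l$ of the same orientation, so that $k_l=\pm k_j$. Assign the differences $1$, $t-1$ and $-t$ to bond $j$, bond $l$ and any third bond. The form (\ref{L}) is then positive for small $t>0$, a contradiction. Thus all $\chi_j\ge0$, and
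\[
A+B=\pi(S-M)/M .
\]
As $B$ increases from $0$ to $\pi/2$, the left side increases from $\arccos(1/\alpha)$ to $\pi$. This proves necessity.

Conversely, for $S_*<S<2M$ these equations have a solution with $B>0$. All $k_j$ are negative there, so it continues to a vortex with $W''<0$ modulo $\mathbf 1$. Then $E''$ has $8M-1$ negative directions and a one-dimensional kernel. The $8M$-dimensional invariant subspace of the small eigenvalues is $E''$-orthogonal to the complementary one, on which $E''>0$. Hence $E''\le0$ on it. An eigenvector with $\mathrm{Re}\,\lambda\ne0$ would be a null vector of this conserved semidefinite form, and so would lie in the kernel of $E''$, which is impossible. The vortex is therefore stable.

\section{Conclusions}

We have determined how anisotropy destabilizes the fundamental vortex square near the AC limit. As $\delta$ grows, the vortex passes its stability to a mirror pair at $\delta\simeq8\ve^6$, and this pair becomes oscillatorily unstable about $8\ve^{10}$ later. The symmetric vortex disappears at $\delta\simeq8\ve^5$. The two real pairs found in Ref.~\cite{KFCMB} appear only at $\delta\simeq(11+5\sqrt5)\ve^2$. Thus the destabilization by arbitrarily weak anisotropy holds when $\ve\to0$ first, whereas at fixed coupling there is a narrow window of stability whose width we have found. On larger squares, every vortex with $S=M$ is unstable for $\delta\ge R\ve^2$, and a fixed anisotropy also rules out stable vortices with $M<S<S_*$.

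These results concern spectral stability at sufficiently small coupling, and we have not estimated how small it must be. For $M\ge2$ we have not classified the vortices inside the window $\delta<R\ve^2$, where the first three orders of the reduction compete. That window, and the analogous thresholds for three-dimensional vortex cubes \cite{LPK}, are natural subjects for further work.

\end{document}
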